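# A SHORT PROOF OF THE UNIQUENESS IN THE INVERSE PROBLEM FOR TRANSMISSION EIGENVALUES OF A SPHERICALLY-SYMMETRIC MEDIUM

Claude

*Autonomous unpublished manuscript*

**Abstract**: Aktosun, Gintides, and Papanicolaou proved that a radial wave speed in a ball of radius $b$ is determined by the transmission eigenvalues having radial eigenfunctions, counted with multiplicities, when the travel time $a$ from the center to the boundary is less than $b$. When $a=b$, one further constant completes the data. A short self-contained proof of both results is given. It consists of one differential inequality and two applications of Liouville's theorem on bounded entire functions, and it uses no theorem of inverse spectral theory. The speed need only be positive and absolutely continuous. The extent to which the eigenvalues determine $a$ is also settled, and the Schrödinger equation is treated by the same argument.

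**Short title:** A short uniqueness proof for transmission eigenvalues

**Keywords:** transmission eigenvalues, inverse spectral problem, Jost function, Liouville's theorem

## 1. INTRODUCTION

Let a medium with wave speed $1/\sqrt\rho$ fill a bounded domain $\Omega$, the speed outside being $1$. The interior transmission problem [8] asks for the values of $\lambda$, called *transmission eigenvalues*, at which the system

$$
\begin{cases}
\Delta\Psi+\lambda\rho\,\Psi=0,\quad \Delta\Psi_0+\lambda\Psi_0=0&\text{in }\Omega,\\
\Psi=\Psi_0,\quad \partial_{\mathbf n}\Psi=\partial_{\mathbf n}\Psi_0&\text{on }\partial\Omega,
\end{cases}\tag{1.1}
$$

has a nontrivial solution. We take $\Omega$ to be the ball of radius $b$ in $\mathbf R^3$ and let $\rho$ depend only on the distance $x$ to the center. An eigenvalue is called *special* if $\Psi$ and $\Psi_0$ can be chosen radial.

Write $\lambda=k^2$, and let $\phi(x;k)$ be the solution to

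$$u''+k^2\rho(x)\,u=0,\qquad 0<x<b,\tag{1.2}$$

with $\phi(0;k)=0$ and $\phi'(0;k)=1$. For a radial solution to (1.1), $x\Psi$ is a multiple of $\phi$ and $x\Psi_0$ is a multiple of $\sin(kx)/k$. The special transmission eigenvalues are therefore the zeros of the entire function

$$D(\lambda):=\frac{\sin(kb)}{k}\,\phi'(b;k)-\cos(kb)\,\phi(b;k),\tag{1.3}$$

and their multiplicities are by definition their multiplicities as zeros of $D$. The order of $D$ is at most $1/2$, as (2.7) below shows. Unless $D\equiv0$, Hadamard's factorization theorem gives

$$D(\lambda)=\gamma\,\Xi(\lambda),\qquad \Xi(\lambda):=\lambda^d\prod_{\lambda_j\ne0}\Big(1-\frac{\lambda}{\lambda_j}\Big),\tag{1.4}$$

with a real constant $\gamma\neq0$. Thus $\Xi$ encodes the eigenvalues and their multiplicities.

Our standing assumption is that

$$\rho\ \text{ is positive and absolutely continuous on }[0,b].\tag{1.5}$$

We put

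$$n(x):=\sqrt{\rho(x)},\qquad y(x):=\int_0^x n(s)\,ds,\qquad a:=y(b).\tag{1.6}$$

The recovery of $\rho$ from special transmission eigenvalues was first studied by McLaughlin and Polyakov [13]. Aktosun, Gintides, and Papanicolaou [1, Theorems 3.2 and 3.3] proved that $\Xi$ determines $\rho$ when $a<b$, and that $\Xi$ and $\gamma$ determine $\rho$ when $a=b$. That is the result we prove here. Their hypotheses $\rho\in C^1$ and $\rho''\in L^2$ are stronger than absolute continuity. We understand positivity to include the endpoints, as is needed in [1], whose formulas (2.4)–(2.9) divide by $\rho(0)$ and $\rho(b)$. It is known [6] that $\gamma$ cannot be omitted when $a=b$.

The proof in [1] passes to a Schrödinger equation by the Liouville transformation. It uses asymptotics of solutions and of eigenvalues, recovers two Sturm–Liouville spectra by interpolation and the Phragmén–Lindelöf principle, and then quotes the two-spectra theorem, which goes back to Borg [4]. Aktosun and Papanicolaou [2] gave a second proof, based on the Liouville transformation, a Riemann–Hilbert problem, and the Marchenko inversion. Colton and Leung [7] gave a shorter argument under further restrictions on $\rho$. Less regular coefficients are considered in [5,11], again through the Liouville transformation.

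The present proof needs none of these tools. We work directly with (1.2) and bound its solutions above and below, uniformly in the closed upper half of the $k$-plane. An even or odd entire function that is bounded in this half plane is constant. Applied once, this shows that the data determine the Jost function. Applied again, it gives an identity between the solutions for two media at points $x_1$ and $x_2$ of equal travel time. At $k=0$ that identity reads $x_1=x_2$.

Several ingredients come from earlier work. The relation (2.3) between $D$ and the Jost function is Theorem 2.3 of [2], and our first use of Liouville's theorem corresponds to the uniqueness for the Riemann–Hilbert problem there. The function in (2.11) is a version of the one in Bennewitz's proof [3] of the Borg–Marchenko theorem and in the method of spectral mappings [10]. Comparing two equations at matched points, and recovering a change of variable from zero-energy solutions, are also familiar devices (see [9] and [2], respectively). Our contribution is to combine these ideas with the elementary estimate of Proposition 2.2, which removes the need for any transformation or asymptotic formula.

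One point in the statement requires care. In Theorems 3.1 and 3.2 the condition on $a$ describes the class in which $\rho$ is sought; the value of $a$ is not part of the data in Theorem 3.1. It is asserted in [1] that the eigenvalues always determine $a$, but the asymptotics used for that purpose involve only $(a-b)^2$. We show that the restriction on the competing medium can be dropped when $a=b$. When $a<b$, the only other possibility is a competitor with travel time $2b-a$, and this does occur, even for smooth media.

Section 2 contains the estimate and the proof that the Jost function determines $\rho$. Section 3 begins with the two uniqueness theorems and continues with the discussion of the travel time, on which their proofs do not depend. Section 4 deals with the Schrödinger equation.

## 2. PRELIMINARIES

Let $f(x;k)$ be the Jost solution to (1.2), specified by $f(b;k)=e^{ikb}$ and $f'(b;k)=ik\,e^{ikb}$. The functions $\phi$, $f$, and their $x$-derivatives are entire in $k$, and $\phi$ is even in $k$. The Jost function is $F(k):=f(0;k)$. At $k=0$ we have

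$$\phi(x;0)=x,\qquad f(x;0)=1,\qquad F(0)=1.\tag{2.1}$$

**Proposition 2.1** *For all $k\in\mathbf C$ and $x\in[0,b]$,*

$$F(k)=f\phi'-f'\phi=e^{ikb}\,[\phi'(b;k)-ik\,\phi(b;k)],\tag{2.2}$$

$$F(k)-F(-k)=2ik\,D(k^2),\tag{2.3}$$

$$2ik\,\phi(x;k)=F(-k)\,f(x;k)-F(k)\,f(x;-k).\tag{2.4}$$

PROOF: The Wronskian $f\phi'-f'\phi$ is independent of $x$. Its values at $0$ and $b$ give (2.2), and (2.3) follows because $\phi$ is even in $k$. The right side of (2.4) solves (1.2) and vanishes at $x=0$. Its derivative there is the Wronskian of $f(\cdot\,;-k)$ and $f(\cdot\,;k)$, which equals $2ik$ by evaluation at $b$. ∎

We write $\tau:=\operatorname{Im}k$. The letter $C$ stands for positive constants independent of $x$ and $k$, and $A\asymp B$ means $B/C\le A\le CB$.

**Proposition 2.2** *Assume (1.5). For $\tau\ge0$ and $x\in[0,b]$,*

$$|\phi'(x;k)|+|k\,\phi(x;k)|\le C e^{\tau y(x)},\qquad |f(x;k)|\le C e^{\tau(a-b-y(x))},\tag{2.5}$$

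$$|F(k)|\asymp e^{\tau(a-b)}.\tag{2.6}$$

*In particular, by (1.3),*

$$|k\,D(k^2)|\le Ce^{\tau(a+b)}.\tag{2.7}$$

PROOF: By (2.1) we may take $k\ne0$. Let $u$ be a nontrivial solution to (1.2) whose flux $I:=\operatorname{Im}[k\,u\,\overline{u'}]$ satisfies $I(0)\ge0$. The usual Lagrange identity gives $I'=\tau\,(|u'|^2+\rho\,|ku|^2)\ge0$. Hence $I\ge0$ on $[0,b]$, and for every $s>0$,

$$|u'-isku|^2=|u'|^2+s^2|ku|^2+2sI\ \ge\ |u'|^2+s^2|ku|^2.\tag{2.8}$$

Put $P:=u'-inku$. With $s=n(x)$, (2.8) shows that $|P|\ge n|ku|$ and $|P|\asymp|u'|+|ku|>0$. From (1.2) we get $P'=-iknP-in'ku$. Dividing by $P$ and taking real parts, we find

$$\big|(\log|P|)'-\tau n\big|\le\frac{|n'|}{n}\qquad\text{a.e.}\tag{2.9}$$

The right side is integrable and independent of $k$, so integration yields

$$|u'(x)|+|ku(x)|\asymp e^{\tau y(x)}\,\big(|u'(0)|+|ku(0)|\big).\tag{2.10}$$

For $u=\phi$ we have $I(0)=0$, and (2.10) gives the first bound in (2.5). Together with (2.8) for $s=1$, it also gives $|\phi'(b;k)-ik\,\phi(b;k)|\asymp e^{\tau a}$. By (2.2), this is (2.6).

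The function $u(x)=f(b-x;k)$ solves (1.2) with the coefficient $\rho(b-x)$, and it has $I(0)=|k|^2e^{-2\tau b}>0$. Thus (2.10) for that coefficient gives $|kf(x;k)|\le C|k|\,e^{-\tau b}\,e^{\tau(a-y(x))}$, which is the second bound in (2.5). ∎

From now on a subscript $j$ marks the quantities belonging to a coefficient $\rho_j$.

**Theorem 2.3** *If $\rho_1$ and $\rho_2$ satisfy (1.5) and $F_1\equiv F_2$, then $\rho_1\equiv\rho_2$.*

PROOF: Let $F$ be the common Jost function. By (2.6), $a_1$ and $a_2$ have a common value $a$. Given $x_1\in[0,b]$, we can therefore choose $x_2\in[0,b]$ with $y_2(x_2)=y_1(x_1)$. Consider the odd entire function

$$H(k):=f_1(x_1;k)\,f_2(x_2;-k)-f_1(x_1;-k)\,f_2(x_2;k).$$

For $\tau\geq0$, eliminating $f_1(x_1;-k)$ and $f_2(x_2;-k)$ by (2.4) gives

$$H(k)=\frac{2ik\,\big[\phi_1(x_1;k)\,f_2(x_2;k)-f_1(x_1;k)\,\phi_2(x_2;k)\big]}{F(k)}.\tag{2.11}$$

By (2.5) and the choice of $x_2$, the modulus of the numerator is at most $Ce^{\tau(a-b)}$. By (2.6), $H$ is bounded for $\tau\ge0$. Being odd, it is bounded on $\mathbf C$, and Liouville's theorem gives $H\equiv H(0)=0$.

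The bracket in (2.11) therefore vanishes identically. By (2.1), its value at $k=0$ is $x_1-x_2$. Hence $y_2(x_1)=y_1(x_1)$ for every $x_1\in[0,b]$, and differentiation gives $\rho_1\equiv\rho_2$. ∎

## 3. THE INVERSE PROBLEM

Suppose that $\rho_1$ and $\rho_2$ have the same special transmission eigenvalues with the same multiplicities. By (1.4),

$$D_1\equiv c\,D_2,\tag{3.1}$$

where $c=\gamma_1/\gamma_2$ is real and nonzero. If every $\lambda$ is an eigenvalue, then $D_1\equiv D_2\equiv0$ and we take $c=1$.

We start with the case $a<b$.

**Theorem 3.1** *Let $\rho_1$ and $\rho_2$ satisfy (1.5), with $a_1<b$ and $a_2<b$. If they have the same special transmission eigenvalues with the same multiplicities, then $\rho_1\equiv\rho_2$.*

PROOF: By (2.3) and (3.1), the entire function $F_1-cF_2$ is even. By (2.6) it is bounded for $\tau\ge0$, and hence on $\mathbf C$. Liouville's theorem and (2.1) give

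$$F_1(k)-c\,F_2(k)\equiv1-c.\tag{3.2}$$

By (2.6), the left side tends to zero as $\tau\to+\infty$. Thus $c=1$ and $F_1\equiv F_2$, and Theorem 2.3 applies. ∎

The next theorem contains the case $a=b$.

**Theorem 3.2** *Let $\rho_1$ and $\rho_2$ satisfy (1.5), with $a_1\le b$ and $a_2\le b$. If $D_1\equiv D_2$, and in particular if the two coefficients share the special transmission eigenvalues, their multiplicities, and the constant $\gamma$, then $\rho_1\equiv\rho_2$.*

PROOF: The derivation of (3.2) used only $a_1,a_2\le b$. Now $c=1$, so $F_1\equiv F_2$, and Theorem 2.3 applies. ∎

This completes the proof of the main result. The constants in Proposition 2.2 depend only on the supremum of $|\log n|$ and the total variation of $\log n$. Mollifying $\log n$ and passing to the limit therefore extends that proposition to the case where $\log\rho$ has bounded variation. Theorems 2.3, 3.1, and 3.2 then hold in that class, with equality almost everywhere.

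We return to (1.5) and ask what happens when nothing is assumed about $a_2$.

**Proposition 3.3** *Let $\rho_1$ and $\rho_2$ satisfy (1.5) and (3.1), and let $a_1\le b$. Then either $a_2=a_1$, or else $a_1<b$, $a_2=2b-a_1$, and $c<0$.*

PROOF: We first derive the classical leading asymptotics of $D$ for real $k\to+\infty$. With $P=\phi'-ink\phi$, put

$$z(x):=\frac{e^{iky(x)}P(x)}{\sqrt{n(x)}},\qquad r(x):=\int_x^b\frac{n'(s)}{2n(s)}\,e^{2iky(s)}\,ds.$$

Since $P-\overline P=-2ink\phi$, the equation for $P$ becomes $z'=r'\,\overline z$. By (2.5), $|z'|\le C|n'|$. Also, $r$ is uniformly bounded and tends to zero pointwise, by the Riemann–Lebesgue lemma. Integration by parts and dominated convergence give

$$z(b)-z(0)=-r(0)\,\overline{z(0)}-\int_0^b r\,\overline{z'}\,dx\to0.$$

Thus $P(b)=\sqrt{n(b)/n(0)}\;e^{-ika}+o(1)$. Inserting its real and imaginary parts in (1.3), we get

$$k\,D(k^2)=\alpha\sin k(b-a)+\beta\sin k(b+a)+o(1),$$

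$$\alpha:=\frac{n(b)+1}{2\sqrt{n(0)\,n(b)}}>0,\qquad \beta:=\frac{n(b)-1}{2\sqrt{n(0)\,n(b)}}.$$

A finite trigonometric sum that tends to zero vanishes identically. Hence (3.1) implies

$$\alpha_1\sin k(b-a_1)+\beta_1\sin k(b+a_1)\equiv c\,\alpha_2\sin k(b-a_2)+c\,\beta_2\sin k(b+a_2).\tag{3.3}$$

Suppose that $a_1<a_2$. Then $b+a_2$ exceeds the other frequencies in (3.3), so $\beta_2=0$. If $a_1<b$, the frequency $b-a_1$ must occur on the right side. This gives $a_2=2b-a_1$ and $c=-\alpha_1/\alpha_2<0$.

If instead $a_1=b$, then (3.3) forces $a_2=3b$ and $D_1\not\equiv0$. We show that this is impossible. By (2.3), (2.6), and (2.7), the function

$$S(k):=\frac{F_2(-k)}{F_2(k)}=1-\frac{2ik\,D_1(k^2)}{c\,F_2(k)}$$

is analytic and bounded for $\tau\ge0$. It has modulus one on $\mathbf R$, so $|S|\le1$ for $\tau\geq 0$. But $D_1(0)=0$ by (2.1), and hence $S(k)=1+\kappa k^p+O(k^{p+1})$ near zero, with $\kappa\ne0$ and $p\ge3$. There is a ray in the upper half plane on which $\kappa k^p>0$, and on that ray $|S|>1$ for small $k\neq0$. This is a contradiction.

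Finally, if $a_2<a_1$, exchanging the two coefficients gives $a_1=2b-a_2>b$, contrary to the hypothesis. ∎

Combining this with Theorems 3.1 and 3.2 gives the following.

**Corollary 3.4** *Let $\rho_1$ and $\rho_2$ satisfy (1.5), with no condition on $a_2$.*

(i) *If $a_1\le b$ and $D_1\equiv D_2$, then $\rho_1\equiv\rho_2$. In particular, $D\equiv0$ only for $\rho\equiv1$.*

(ii) *If $a_1<b$ and $\Xi_1\equiv\Xi_2$, then either $\rho_1\equiv\rho_2$ or $a_2=2b-a_1$.*

The second alternative in (ii) cannot be removed. Two coefficients with the same $\Xi$, one of them with $a<b$, already appear in [2, Section 6]. There $\rho'$ has jumps, so they lie outside the class of [1]. Here is a smooth pair.

**Example 3.5** We use the following special case of Marchenko's existence theorem [12, Section 3.3]. Let $S(k)=\overline{S(-k)}=1/S(-k)$ on $\mathbf R$, and let $1-S$ be a Schwartz function with $\sup|1-S|<1$. Put

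$$M(t):=\frac1{2\pi}\int_{-\infty}^\infty[1-S(k)]\,e^{ikt}\,dk,$$

and for $y\geq 0$ let $B(y,\cdot)$ solve

$$B(y,t)+M(2y+t)+\int_0^\infty M(2y+t+s)\,B(y,s)\,ds=0,\qquad t\ge0.\tag{3.4}$$

Then $q(y):=-2\,\partial_yB(y,0)$ is a real potential on the half line with no Dirichlet bound states, and its Jost solution $\psi(y;k)\sim e^{iky}$ satisfies $\psi(0;-k)/\psi(0;k)=S(k)$.

The integral operator in (3.4) depends smoothly on $y$ and has $L^2$-norm at most $\sup|1-S|<1$. Hence $q$ is smooth on $[0,\infty)$.

Choose a smooth $h\ge0$ supported in $(3,4)$ with $\int t\,h(t)\,dt=1$, so that $m:=\int h<1/3$. Define

$$J_\pm(k):=1\mp\int h(t)\,e^{ik(t\mp1)}\,dt.$$

For $\tau\geq 0$ we have $|J_\pm-1|\le m$, and $J_\pm-1$ decays faster than any power of $k$. The theorem applies to $S_\pm(k):=J_\pm(-k)/J_\pm(k)$, since $|1-S_\pm|\le 2m/(1-m)<1$ on $\mathbf R$. Closing the contour upward gives $M_\pm(t)=0$ for $t\ge5$, so $q_\pm$ has compact support. The quotient $\psi_\pm(0;k)/J_\pm(k)$ is even, is analytic for $\tau\ge0$, and tends to $1$ at infinity. Therefore $\psi_\pm(0;k)=J_\pm(k)$.

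The function $w_\pm(y):=\psi_\pm(y;0)$ equals $1\mp m>0$ at $y=0$ and equals $1$ for large $y$. As there are no bound states, Sturm's oscillation theory shows that it is positive throughout. Set

$$x=\int_0^y\frac{ds}{w_\pm(s)^2},\qquad \rho_\pm(x):=w_\pm(y)^4,$$

and take $b$ so large that both coefficients equal $1$ for $x\ge b$. They are smooth and positive. Differentiation shows that $\psi_\pm/w_\pm$, as a function of $x$, solves (1.2). Hence

$$F_\pm(k)=e^{ik(b-a_\pm)}\,\frac{J_\pm(k)}{1\mp m}.$$

By (2.3) and $D_\pm(0)=0$, the derivative of $F_\pm$ vanishes at $k=0$. The derivative of $J_\pm$ there is $\mp i(1\mp m)$. It follows that $a_\pm=b\mp1$, and (2.3) becomes

$$k\,D_\pm(k^2)=\frac{\pm1}{1\mp m}\left[\sin k-\int h(t)\sin(kt)\,dt\right].$$

Thus $\Xi_+\equiv\Xi_-$, although $a_+<b<a_-$.

## 4. THE INVERSE PROBLEM FOR THE SCHRÖDINGER EQUATION

We now replace (1.2) by

$$-u''+V(x)\,u=k^2u,\qquad 0<x<b,\tag{4.1}$$

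where $V$ is real and integrable. Define $\tilde\phi$, $\tilde f$, $\tilde F$, and $\tilde D$ by the same initial conditions and formulas as before. Proposition 2.1 remains valid with the same proof. The following standard estimates take the place of Proposition 2.2.

**Proposition 4.1** *For $\tau\ge0$, $|k|\ge1$, and $x\in[0,b]$,*

$$|k\,\tilde\phi(x;k)|\le Ce^{\tau x},\qquad |e^{-ikx}\tilde f(x;k)-1|\le\frac C{|k|}.\tag{4.2}$$

PROOF: Let $g(t):=(e^{2ikt}-1)/(2ik)$, so that $|g(t)|\le1/|k|$ for $t\ge0$. Variation of constants gives

$$e^{ikx}\tilde\phi(x;k)=g(x)+\int_0^xg(x-t)\,V(t)\,e^{ikt}\tilde\phi(t;k)\,dt,$$

$$e^{-ikx}\tilde f(x;k)=1+\int_x^bg(t-x)\,V(t)\,e^{-ikt}\tilde f(t;k)\,dt.$$

Gronwall's inequality yields (4.2). ∎

The next result is Theorem 4.5 of [1], where $V$ is taken in $L^2$. After its first step, the proof is essentially that of Bennewitz [3].

**Theorem 4.2** *If $V_1$ and $V_2$ are real and integrable on $[0,b]$ and $\tilde D_1\equiv\tilde D_2$, then $V_1=V_2$ almost everywhere.*

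PROOF: The entire function $\tilde F_1-\tilde F_2$ is even by (2.3) and tends to zero at infinity by (4.2). Hence $\tilde F_1$ and $\tilde F_2$ are the same function $\tilde F$.

Form $H$ as in the proof of Theorem 2.3, with $x_1=x_2=x$. By (2.11) and (4.2), this odd entire function is bounded for large $|k|$ with $\tau\ge0$, so it vanishes. Thus $\tilde\phi_1\tilde f_2=\tilde f_1\tilde\phi_2$ for all $x$ and $k$.

Fix $k=i\tau$ with $\tau$ so large that the real functions $\tilde f_1$ and $\tilde f_2$ are positive on $[0,b]$, as (4.2) permits. Then also $\tilde F>0$. Differentiating $\tilde\phi_1/\tilde f_1=\tilde\phi_2/\tilde f_2$ and using (2.2), we get $\tilde F/\tilde f_1^{\,2}=\tilde F/\tilde f_2^{\,2}$. Hence $\tilde f_1=\tilde f_2$ on $[0,b]$, and (4.1) gives $V_1=V_2$ almost everywhere. ∎
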